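# ADMISSIBLE PREDICTIVE DENSITIES ARE GENERALIZED BAYES IN EVERY DOMINATED SAMPLING MODEL

Claude

*Autonomous unpublished manuscript*

Let $X_1,\dots,X_n$ and $Y$ be independent draws from an unknown member of an arbitrary dominated family $\mathcal P$, parametric or nonparametric. We study estimation of the density of $Y$ under expected Kullback–Leibler loss. We prove that the generalized Bayes rules form a complete class, without assuming smoothness, compactness, finite dimension or exponential structure. Every admissible rule with finite risk is exactly the posterior predictive density of one $\sigma$-finite prior on the weak closure of $\mathcal P$. The closure cannot be omitted: in the Gaussian sequence model there is an admissible rule whose prior must be carried by laws singular to the whole model. We also give an explicit improvement, valid for all sampling densities at once, on any positive symmetric rule that violates an identity implied by exchangeability. Kernel density estimators with continuous, positive, even kernels are among these rules.

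**1. Introduction.** Let $\mathcal X$ and $\mathcal Z$ be Polish spaces, each with a $\sigma$-finite reference measure, and put $\mathcal Y=\mathcal X\times\mathcal Z$. Densities, integrals and null sets refer to these measures and their products. Let $\mathcal P$ be any nonempty family of laws $F$ on $\mathcal Y$ that have densities $p(y|F)$. Write $F_1$ for the first marginal of $F$ and $p_1(\cdot|F)$ for its density.

We observe a sample $X=(X_1,\dots,X_n)$, $n\ge1$, from $F_1$. Thus $X$ has law $P_F=F_1^n$, whose density we denote by $p(x|F)$. The object to be predicted is an independent $Y\sim F$. When $\mathcal Z$ is a single point, $Y$ is the next observation, and we speak of the *one-step problem*. The factor $\mathcal Z$ allows a richer future, such as a block of further observations.

A *rule* is a jointly measurable function $\hat p(y|x)\ge0$ that is a probability density in $y$ for each $x$. Its Kullback–Leibler (KL) risk is

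$$
R(F,\hat p)=\int p(x|F)\int p(y|F)\log\frac{p(y|F)}{\hat p(y|x)}\,dy\,dx\in[0,\infty].\tag{1}
$$

One rule *dominates* another if its risk is nowhere larger on $\mathcal P$ and somewhere smaller. An undominated rule is *admissible*.

Let $\mathcal M$ be the Polish space of all Borel probability laws on $\mathcal Y$ under weak convergence, and let $\overline{\mathcal P}$ be the closure of $\mathcal P$ in $\mathcal M$. A nonzero measure $\Pi$ on $\mathcal M$ will be called a *prior* if the mixture

$$
H_\Pi=\int (P_F\otimes F)\,\Pi(dF)
$$

has a density $h_\Pi(x,y)$ and $m_\Pi(x)=\int h_\Pi(x,y)\,dy$ is finite a.e. A prior is automatically $\sigma$-finite. Indeed, let $B_j$ increase to a set of full measure with $\int_{B_j}m_\Pi<\infty$. Then $\Pi$ is carried by the sets $\{F:P_F(B_j)\ge1/2\}$, each of which has finite mass. The Bayes rule of $\Pi$ is

$$
\hat p_\Pi(y|x)=h_\Pi(x,y)/m_\Pi(x)\qquad\text{on }\{m_\Pi>0\}.\tag{2}
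$$

This is the density of the posterior mean of $F$. When $\Pi$ is carried by laws with densities, it is the familiar ratio $\int p(x|F)p(y|F)\,\Pi(dF)\big/\int p(x|F)\,\Pi(dF)$.

We call $\hat p$ a *generalized Bayes rule* if some prior $\Pi$ on $\overline{\mathcal P}$ satisfies

$$
h_\Pi=m_\Pi\,\hat p\ \text{ a.e.},\qquad P_F(m_\Pi>0)=1\ \text{ whenever }F\in\mathcal P\text{ and }R(F,\hat p)<\infty.\tag{3}
$$

If the risk is finite everywhere, or if the laws $P_F$ are mutually equivalent and the risk is finite somewhere, (3) says that $\hat p=\hat p_\Pi$ almost surely under every member of the model.

The general theory of Wald (1950), Le Cam (1955) and Stein (1955) shows that admissible procedures are *limits* of Bayes procedures. It is a much stronger statement that they are themselves Bayes for a single, possibly improper, prior. Results of that kind have depended on special structure. Sacks (1963), Brown (1971, 1986) and Berger and Srinivasan (1978) obtained them for estimation in exponential families. Brown (1981) treated finite sample spaces, using sequences of priors applied in stages. Duanmu and Roy (2021) removed the structural assumptions by allowing nonstandard priors.

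For KL prediction, Aitchison (1975) identified the Bayes rules. Brown, George and Xu (2008) proved that the generalized Bayes rules are complete for a multivariate normal mean with known variances. Their proof passes to the limit by means of a continuity theorem for Laplace transforms. Komaki (2011) proved that limits of Bayes rules are essentially complete on finite sample spaces. Recent work, such as Komaki (2026) and Takanashi and McAlinn (2026), concerns the admissibility of particular Bayes rules in particular families.

Our main result, Theorem 2, is that the conclusion of Brown, George and Xu holds in every model of the kind described above: **each admissible rule is a generalized Bayes rule.** In particular, an admissible one-step rule with finite risk, specified at a single sample size, is the predictive distribution of an infinite exchangeable sequence with a $\sigma$-finite law. Exchangeability is usually taken as an axiom for predictive rules [Fortini, Ladelli and Regazzini (2000)], or is deliberately relaxed [Fong, Holmes and Walker (2023)]. Here it follows from frequentist admissibility.

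There are two obstacles. Along a sequence of priors, mass can leave every compact set and still control the posterior. Also, the likelihoods need not converge, and the limiting laws need not have densities at all. Examples 3 and 4 show that both phenomena occur. Our proof therefore takes no limits of likelihoods or posteriors. It uses the fact that a past observation and a future one can be interchanged under any prior. This symmetry first forces the marginal densities to converge, and then prevents the escape of mass.

Section 2 gives the classical criterion for admissibility in the form we need. Section 3 proves the complete class theorem, applies it, and shows that its qualifications are necessary. Section 4 constructs an explicit improvement that does not depend on the model.

**2. A criterion for admissibility.** The results of this section are versions of those of Le Cam (1955), Stein (1955) and Farrell (1968). We include proofs because no regularity of $\mathcal P$ is available.

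Fix a positive probability density $\rho$ on $\mathcal X^n$ that is symmetric in its arguments, and use $\rho$ also for the corresponding law. Put

$$
\mathcal K=\Big\{r\in L^2(\rho(dx)\,dy):\ r\ge0,\ \int r^2(y|x)\,dy\le1\text{ a.e.}\Big\}.
$$

For $r\in\mathcal K$, define $R(F,r^2)$ by (1). The following lemma is proved in the Appendix.

LEMMA 1. *The set $\mathcal K$ is convex and weakly compact. For each $F\in\mathcal P$, the map $r\mapsto R(F,r^2)$ is convex and weakly lower semicontinuous on $\mathcal K$. For each $r\in\mathcal K$, some rule $\hat p$ satisfies $R(F,\hat p)\le R(F,r^2)$ for all $F\in\mathcal P$.*

For a finite prior $\Lambda$ on $\mathcal P$, let $B(\Lambda,\hat p)=\int R(F,\hat p)\,\Lambda(dF)$. When this is finite, the regret of $\hat p$ is

$$
D(\Lambda,\hat p)=B(\Lambda,\hat p)-B(\Lambda,\hat p_\Lambda)=\iint h_\Lambda\log\frac{h_\Lambda}{m_\Lambda\hat p}.
$$

Since $h_\Lambda$ and $m_\Lambda\hat p$ have the same total mass, the usual comparison of KL and Hellinger distances gives

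$$
\iint\Big(\sqrt{h_\Lambda}-\sqrt{m_\Lambda\hat p}\Big)^2\le D(\Lambda,\hat p).\tag{4}
$$

THEOREM 1. *A rule $\hat p$ with finite risk on $\mathcal P$ is admissible if and only if, for every $F_0\in\mathcal P$ and $\eta>0$, there is a finitely supported prior $\Lambda$ on $\mathcal P$ with $\Lambda\{F_0\}\ge1$ and $D(\Lambda,\hat p)\le\eta$.*

PROOF. If $\hat p'$ is nowhere worse than $\hat p$ and $\Lambda\{F_0\}\ge1$, then

$$
R(F_0,\hat p)-R(F_0,\hat p')\le B(\Lambda,\hat p)-B(\Lambda,\hat p')\le D(\Lambda,\hat p).
$$

This proves sufficiency.

Now let $\hat p$ be admissible. By Lemma 1, no $r\in\mathcal K$ satisfies both $R(F_0,r^2)\le R(F_0,\hat p)-\eta$ and $R(F,r^2)\le R(F,\hat p)$ for all $F\in\mathcal P$. By compactness, finitely many of these constraints are already incompatible. Label the laws involved $F_0,F^{(1)},\dots,F^{(l)}$, and write $F^{(0)}=F_0$.

Let $C$ be the set of $z\in R^{l+1}$ for which some $r\in\mathcal K$ has $R(F^{(i)},r^2)\le z_i$ for all $i$. This set is closed and convex, and it omits the point

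$$
z^*=\big(R(F_0,\hat p)-\eta,\ R(F^{(1)},\hat p),\dots,R(F^{(l)},\hat p)\big).
$$

Hence there is a vector $\lambda$ with $\lambda\cdot z>\lambda\cdot z^*$ on $C$. Since $C$ is closed under increasing any coordinate, $\lambda\ge0$. Since the risk vector of $\hat p$ lies in $C$, we have $\lambda_0>0$, and we scale so that $\lambda_0=1$.

Put $\Lambda=\sum_i\lambda_i\delta_{F^{(i)}}$. For $0<s<1$, the rule $(1-s)\hat p_\Lambda+s\hat p$ has finite risk, so its risk vector lies in $C$. By convexity of the risk, $(1-s)D(\Lambda,\hat p)<\eta$. Let $s\downarrow0$. $\square$

COROLLARY 1. *For every rule there is an admissible rule whose risk is nowhere larger. There is also an admissible minimax rule.*

PROOF. Consider a family of risk functions that is totally ordered pointwise. The sets of $r\in\mathcal K$ whose risks lie below these functions are nested, nonempty and weakly compact. By Lemma 1, the family therefore has a lower bound that is the risk of a rule. Zorn's lemma gives the first claim. The lower semicontinuous function $\sup_F R(F,r^2)$ attains its minimum on $\mathcal K$, and the second claim follows from the first. $\square$

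**3. A complete class theorem.** Theorem 1 supplies a sequence of priors, whose total masses may tend to infinity. Section 3.1 studies such a sequence, and Section 3.2 extracts a single prior from it.

3.1. *Preliminary lemmas.* Throughout this subsection, fix a rule $\hat p$ with finite risk on $\mathcal P$, a law $F_0\in\mathcal P$, and finitely supported priors $\Lambda_k$ on $\mathcal P$ such that

$$
\Lambda_k\{F_0\}\ge1,\qquad D(\Lambda_k,\hat p)\le2^{-k}.\tag{5}
$$

Write $h_k$ and $m_k$ for $h_{\Lambda_k}$ and $m_{\Lambda_k}$. These are finite sums of products of densities, and we use everywhere finite versions of those densities.

Let $\hat p_1(t|x)=\int\hat p(t,z|x)\,dz$. For $w=(w_1,\dots,w_{n+1})\in\mathcal X^{n+1}$, put

$$
w^-=(w_1,\dots,w_n),\qquad w^+=(w_2,\dots,w_{n+1}),
$$

$$
a(w)=\hat p_1(w_{n+1}|w^-),\qquad b(w)=\hat p_1(w_1|w^+).
$$

Integrating the $\mathcal Z$ coordinate out of $h_k$ gives

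$$
g_k(w)=\int\prod_{i=1}^{n+1}p_1(w_i|F)\,\Lambda_k(dF),
$$

which is symmetric in $w$.

The first lemma shows that the marginals converge after rescaling. Its proof recovers a joint density from conditional ones by changing one coordinate at a time, a device that goes back to Brook (1964).

LEMMA 2. *After each $\Lambda_k$ is multiplied by a suitable positive constant, there are Borel sets $A_1\subset A_2\subset\cdots$ in $\mathcal X^n$ with union $S$, and a finite function $m$ that is positive on $S$ and zero elsewhere, such that:*

(i) *$P_{F_0}(S)=1$;*

(ii) *for each $j$, $\int_{A_j}m<\infty$ and $h_k\to m\hat p$ in $L^1(A_j\times\mathcal Y)$;*

(iii) *for a.e. $w$, if $w^-\in S$ and $a(w)>0$, then $w^+\in S$.*

PROOF. Marginalization does not increase Hellinger distance. So (4) and (5) give

$$
\sum_k\int\Big(\sqrt{g_k(w)}-\sqrt{m_k(w^-)a(w)}\Big)^2dw<\infty.
$$

The integrand therefore tends to zero a.e. A cyclic shift of $w$ preserves both $g_k$ and the reference measure. Hence, for a.e. $w$,

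$$
\sqrt{g_k(w)}-\sqrt{m_k(w^-)a(w)}\to0,\qquad
\sqrt{g_k(w)}-\sqrt{m_k(w^+)b(w)}\to0.\tag{6}
$$

Also, $a(w)$ and $b(w)$ are finite a.e.

Suppose first that $p_1(w_i|F_0)>0$ for every $i$. By (5), $g_k(w)$ is then bounded away from zero. So (6) forces $a(w)>0$, $b(w)>0$ and

$$
\frac{m_k(w^+)}{m_k(w^-)}\to\frac{a(w)}{b(w)}\in(0,\infty).
$$

Apply this to the $n$ consecutive blocks of length $n+1$ in a sample of size $2n$ from the first marginal of $F_0$, and multiply the ratios. We find that $m_k(x)/m_k(x_0)$ has a limit in $(0,\infty)$ for $P_{F_0}\otimes P_{F_0}$-a.e. $(x_0,x)$.

By Fubini's theorem, we can fix $x_0$ with $p(x_0|F_0)>0$ such that this holds for $P_{F_0}$-a.e. $x$. Divide $\Lambda_k$ by $m_k(x_0)$ and keep the same notation. The divisors are at least $p(x_0|F_0)$, so (6) remains true and the left side of (4) still tends to zero.

Let $S$ be the set on which $m_k$ has a limit in $(0,\infty)$. Let $m$ equal that limit on $S$ and zero elsewhere. Then (i) holds.

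Suppose that $w$ satisfies (6), with $w^-\in S$, $0<a(w)<\infty$ and $b(w)<\infty$. Then

$$
m_k(w^+)b(w)\to m(w^-)a(w)\in(0,\infty).
$$

Hence $b(w)>0$ and $w^+\in S$, which proves (iii).

Finally, let $K_j\uparrow\mathcal X^n$ be sets of finite reference measure, and put

$$
A_j=\{x\in S\cap K_j:\ \sup_k m_k(x)\le j\}.
$$

These sets increase to $S$, and $m_k\to m$ in $L^1(A_j)$ by bounded convergence. By the Cauchy–Schwarz inequality,

$$
\iint_{A_j\times\mathcal Y}|h_k-m_k\hat p|\le2\Big(\int_{A_j}m_k\Big)^{1/2}\Big\|\sqrt{h_k}-\sqrt{m_k\hat p}\Big\|_2\to0.
$$

This proves (ii). $\square$

From now on, $\Lambda_k$ denotes the rescaled prior. The next lemma rules out the escape of mass. It says that laws which contribute to the marginal on $A_i$ put almost all of their own mass on some fixed larger set $A_j$.

LEMMA 3. *Let*

$$
e(i,j)=\limsup_{k\to\infty}\int P_F(A_i)\,\{1-P_F(A_j)\}\,\Lambda_k(dF).
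$$

*Then $e(i,j)\to0$ as $j\to\infty$, for every fixed $i$.*

PROOF. First consider the replacement of one observation. Put

$$
d_k(i,j)=\int g_k(w)\,I\{w^-\in A_i,\ w^+\notin A_j\}\,dw.
$$

By Lemma 2(ii), $d_k(i,j)$ converges as $k\to\infty$ to

$$
d(i,j)=\int m(w^-)\,a(w)\,I\{w^-\in A_i,\ w^+\notin A_j\}\,dw.
$$

By Lemma 2(iii) and dominated convergence, $d(i,j)\to0$ as $j\to\infty$.

Now let $Q_k=\int F_1^{2n}\,\Lambda_k(dF)$, a finite measure on $\mathcal X^{2n}$, and let $W_l=(w_{l+1},\dots,w_{l+n})$ for $0\le l\le n$. The integral that defines $e(i,j)$ equals $Q_k(W_0\in A_i,\ W_n\notin A_j)$.

Take any integers $i=j_0\le j_1\le\dots\le j_n=j$. On the event just displayed, there is an $l<n$ with $W_l\in A_{j_l}$ and $W_{l+1}\notin A_{j_{l+1}}$. Every block of $n+1$ consecutive coordinates has density $g_k$ under $Q_k$. Therefore

$$
e(i,j)\le\sum_{l=0}^{n-1}d(j_l,j_{l+1}).
$$

Choosing $j_1,\dots,j_n$ successively makes this sum arbitrarily small. Since $e(i,j)$ is nonincreasing in $j$, the lemma follows. $\square$

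3.2. *The main theorems.* The proof of the representation has three steps:

(i) Truncated versions of the priors $\Lambda_k$ have weak limits.

(ii) These limits increase to a prior whose Bayes rule is $\hat p$ on $S$.

(iii) Countably many such priors can be added so as to cover the model.

THEOREM 2. *Every admissible rule $\hat p$ is a generalized Bayes rule. The prior in* (3) *can be chosen on the weak closure of $\{F\in\mathcal P:R(F,\hat p)<\infty\}$.*

PROOF. The risk of $\hat p$ is finite somewhere, since otherwise the constant rule $p(y|F)$ would dominate it for any $F\in\mathcal P$. A rule that dominates $\hat p$ on the set where its risk is finite also dominates it on $\mathcal P$. We may therefore replace $\mathcal P$ by that set and assume that the risk is finite everywhere.

Fix $F_0\in\mathcal P$. Choose priors satisfying (5) by Theorem 1, and rescale them as in Lemma 2.

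(i) Let $\Lambda_{k,j}$ be the restriction of $\Lambda_k$ to $\{F:P_F(A_j)\ge1/2\}$. Then

$$
\int F(\cdot)\,\Lambda_{k,j}(dF)\le2\int P_F(A_j)\,F(\cdot)\,\Lambda_k(dF).\tag{7}
$$

For fixed $j$, the measures on the right converge in total variation, by Lemma 2(ii). The measures on the left consequently have bounded mass and are uniformly tight on $\mathcal Y$.

It follows that $(\Lambda_{k,j})_k$ is uniformly tight on $\mathcal M$. To see this, given $\eta>0$, choose compact sets $C_l\subset\mathcal Y$ whose complements have mass at most $\eta4^{-l}$ under the left side of (7), for every $k$. By Prokhorov's theorem, the set

$$
\{F:\ F(C_l^c)\le2^{-l}\text{ for all }l\ge1\}
$$

is compact. By Markov's inequality, its complement has $\Lambda_{k,j}$-mass at most $\eta$.

Pass to a diagonal subsequence along which $\Lambda_{k,j}$ converges weakly, for every $j$, to a finite measure $\Pi_j$. Each $\Pi_j$ is carried by $\overline{\mathcal P}$. The measures $\Lambda_{k,j}$ increase with $j$, so their limits do too. Let $\Pi=\sup_j\Pi_j$.

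The map $F\mapsto P_F\otimes F$ is weakly continuous. Hence $H_{\Lambda_{k,j}}\to H_{\Pi_j}$ weakly. By monotone convergence, $H_{\Pi_j}\uparrow H_\Pi$.

(ii) For finite Borel measures $\alpha$ and $\beta$ on $\mathcal X^n\times\mathcal Y$, write

$$
\Delta(\alpha,\beta)=\sup_E\{\alpha(E)-\beta(E)\}.
$$

This is also the supremum of $\int\phi\,d(\alpha-\beta)$ over continuous $\phi$ with $0\le\phi\le1$. Thus $\Delta$ is jointly lower semicontinuous under weak convergence.

Let $G_{k,i}$ and $G_i$ be the measures with densities $h_k$ and $m\hat p$ restricted to $A_i\times\mathcal Y$. By Lemma 2(ii), $G_{k,i}\to G_i$ in total variation. Since $H_{\Lambda_{k,j}}\le H_{\Lambda_k}$,

$$
\begin{aligned}
\Delta(H_{\Lambda_{k,j}},G_{k,i})
&\le\int_{\{P_F(A_j)\ge1/2\}}\{1-P_F(A_i)\}\,\Lambda_k(dF)\\
&\le2\int P_F(A_j)\{1-P_F(A_i)\}\,\Lambda_k(dF).
\end{aligned}
$$

In the other direction,

$$
\begin{aligned}
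\Delta(G_{k,i},H_{\Lambda_{k,j}})
&\le\int_{\{P_F(A_j)<1/2\}}P_F(A_i)\,\Lambda_k(dF)\\
&\le2\int P_F(A_i)\{1-P_F(A_j)\}\,\Lambda_k(dF).
\end{aligned}
$$

Letting $k\to\infty$ gives

$$
\Delta(H_{\Pi_j},G_i)\le2e(j,i),\qquad \Delta(G_i,H_{\Pi_j})\le2e(i,j).\tag{8}
$$

Let $E$ be any Borel set. In the first inequality, let $i\to\infty$ and then $j\to\infty$. Lemma 3 gives $H_\Pi(E)\le\iint_E m\hat p$. In the second, let $j\to\infty$ and then $i\to\infty$. This gives the reverse inequality.

Thus $H_\Pi$ has density $m\hat p$. It follows that $\Pi$ is a prior, that $m_\Pi=m$, and that $P_{F_0}(m_\Pi>0)=1$.

(iii) By Halmos and Savage (1949), a dominated family of laws has a countable subfamily with the same common null sets. Choose $F^{(1)},F^{(2)},\dots$ in $\mathcal P$ so that the laws $P_{F^{(l)}}$ form such a subfamily of $\{P_F:F\in\mathcal P\}$. Apply (i) and (ii) to each $F^{(l)}$, obtaining priors $\Pi^{(l)}$ with marginals $m^{(l)}$.

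Choose $c_l>0$ so small that $\rho(c_lm^{(l)}>2^{-l})\le2^{-l}$. By the Borel–Cantelli lemma, $m^*=\sum_lc_lm^{(l)}$ is finite a.e. The measure $\Pi^*=\sum_lc_l\Pi^{(l)}$ is carried by $\overline{\mathcal P}$, and $H_{\Pi^*}$ has density $m^*\hat p$. The set $\{m^*=0\}$ is null for every $P_{F^{(l)}}$, and hence for every $P_F$ with $F\in\mathcal P$. This proves (3). $\square$

THEOREM 3. *For every family $\mathcal P$, each rule that is not generalized Bayes is dominated by an admissible generalized Bayes rule. Moreover, there is an admissible minimax rule that is generalized Bayes.*

PROOF. A rule that is not generalized Bayes is inadmissible, by Theorem 2. Corollary 1 supplies an admissible rule whose risk is nowhere larger. The two risk functions cannot coincide, since only one of the rules is admissible. Theorem 2 applies to this admissible rule and also to the minimax rule of Corollary 1. $\square$

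In many models the closure adds nothing, either because $\mathcal P$ is closed or because its limit points cannot contribute to an absolutely continuous mixture.

EXAMPLE 1 (*Translation families*). The translates of any density on $R^d$ form a weakly closed family. Every admissible one-step rule therefore satisfies (3) for a $\sigma$-finite prior on the location $\mu$. No continuity or tail condition is needed.

If the density is positive everywhere, then a plug-in rule $p(y-\hat\mu(x))$ can be admissible only when $\hat\mu$ is constant a.e. Indeed, if the plug-in rule is Bayes, convolution of the density with the posterior gives its translate by $\hat\mu(x)$. Comparing characteristic functions near the origin shows that the posterior is a point mass. Since the likelihood is positive, the prior is a point mass too. This extends Aitchison's (1975) objection to plug-in rules to all such families and all sample sizes.

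The problem of Brown, George and Xu (2008), with variances $v_x$ and $v_y$, is also covered. Choose $n>v_y/v_x$ and define $v$ by $1/v=1/v_y-1/(nv_x)$. Take $F=N_d(\mu,nv_xI)\otimes N_d(\mu,vI)$. This family is weakly closed, and reducing the past and the future by sufficiency gives their problem.

EXAMPLE 2 (*Scale, covariance and shape*). Consider three one-step problems with Lebesgue reference measure.

(a) In a location–scale family on $R$, each weak limit is a member of the family or a point mass, by the convergence of types theorem. Point masses contribute only to the null set $\{X_1=Y\}$, so a prior gives them no mass.

(b) In the family $N_d(\mu,\Sigma)$ with both parameters unknown, the additional weak limits are normal laws carried by affine hyperplanes. If $n\ge d$, then $n+1$ draws from such a law lie in the null set of configurations that fail to span $R^d$ affinely. Again a prior gives these limits no mass.

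(c) Weak limits of log-concave laws on $R^d$ are log-concave, and such a law either has a log-concave density or is carried by an affine hyperplane [Borell (1974)]. The argument in (b) applies when $n\ge d$.

In all three cases, the prior of an admissible rule is carried by the model itself.

The next example shows that the closure is needed in general, and that the prior may have to avoid laws with densities altogether. It is a predictive counterpart of the admissible linear estimators found by Mandelbaum (1984).

EXAMPLE 3 (*Gaussian sequence model*). Consider the one-step problem with $n=1$ and $\mathcal X=R^\infty$. The reference measure is the law $\gamma$ of independent standard normal coordinates, and

$$
\mathcal P=\{N(\mu,I):\mu\in\ell^2\},\qquad \overline{\mathcal P}=\{N(\mu,I):\mu\in R^\infty\}.
$$

Under $\Pi$, let the $\mu_i$ be independent $N(0,1/i)$ variables. Then $\Pi(\ell^2)=0$, so $\Pi$-almost every law is singular to every member of $\mathcal P$.

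Let $\Lambda_k$ be obtained from $\Pi$ by setting all coordinates after the $k$th equal to zero. Since $\sum i^{-2}<\infty$, Kakutani's (1948) theorem shows that $H_\Pi$ is equivalent to $\gamma\otimes\gamma$ and that $h_{\Lambda_k}\to h_\Pi>0$ a.e. Thus $\Pi$ is a prior.

Its Bayes rule $\hat p$ predicts independent coordinates $N(\lambda_ix_i,1+\lambda_i)$, where $\lambda_i=1/(i+1)$. The contribution of coordinate $i$ to the risk is

$$
\frac12\left\{\log(1+\lambda_i)-1+\frac{1+\lambda_i^2+(1-\lambda_i)^2\mu_i^2}{1+\lambda_i}\right\}\le\lambda_i^2+\frac{\mu_i^2}{2}.
$$

So the risk is finite on $\mathcal P$, and $D(\Lambda_k,\hat p)\le\sum_{i>k}\lambda_i^2\to0$.

Suppose that $\hat p'$ is nowhere worse than $\hat p$, and put

$$
\xi=\log\frac{\hat p+\hat p'}{2\sqrt{\hat p\hat p'}}\ge0.
$$

The risk of $(\hat p+\hat p')/2$ is at most $R(F,\hat p)-E_F\xi$. Hence $\iint\xi\,h_{\Lambda_k}\le D(\Lambda_k,\hat p)$. Fatou's lemma gives $\xi=0$ a.e., so $\hat p$ is admissible.

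Finally, suppose that another prior $\Pi'$ on $\overline{\mathcal P}$ satisfies (3) for $\hat p$. Both $m_\Pi(x)\hat p(y|x)$ and $m_{\Pi'}(x)\hat p(y|x)$ are symmetric in $(x,y)$, so $m_{\Pi'}/m_\Pi$ is constant a.e. Gaussian deconvolution in each finite set of coordinates then shows that $\Pi'$ is a multiple of $\Pi$. Thus *no prior on $\mathcal P$, proper or improper, yields this admissible rule.*

The two remaining examples concern the other qualifications in the theorem.

EXAMPLE 4 (*The future must contain a replicate*). For $\theta\ge0$, let $X$ be Cauchy with center $\theta$. Let $Y$ be an independent Bernoulli variable with mean $\frac12-\frac14e^{-\theta}$. The family of joint laws is weakly closed, and every Bayes rule predicts $Y=1$ with probability less than $1/2$.

Nevertheless, the constant forecast $1/2$ is admissible. Its risk is at most $e^{-2\theta}/4$. If a forecast $q(X)$ is nowhere worse, Pinsker's inequality gives $E_\theta(q-\frac12)^2\le e^{-2\theta}$. Since $1+(x-\theta)^2\le2(1+x^2)(1+\theta^2)$,

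$$
E_0\big(q-\tfrac12\big)^2\le2(1+\theta^2)e^{-2\theta}\to0\qquad\text{as }\theta\to\infty.
$$

Hence $q=1/2$ a.e. This is the escape of mass that Lemma 3 excludes in our setting.

EXAMPLE 5 (*Infinite risk*). Take $n=2$ Bernoulli trials with success probability in $[0,1]$. Consider any rule that predicts $0$ with certainty after $(0,0)$ and $1$ with certainty after $(1,1)$. Its risk is zero at both endpoints. Every rule with zero risk at both endpoints has infinite risk in the interior, so the rule is admissible whatever it does on mixed samples. It may even treat $(0,1)$ and $(1,0)$ differently, which no Bayes rule does. The restriction in (3) to laws with finite risk is therefore necessary.

**4. An explicit improvement.** The dominating rule in Theorem 3 is obtained by compactness. We now show that one consequence of being Bayes can be enforced constructively, without reference to the model.

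Consider the one-step problem, and let $\hat p(y|x)$ be positive, finite and symmetric in $x$. If $\hat p$ is the Bayes rule of a prior with $m_\Pi>0$ a.e., then $m_\Pi(x)\hat p(y|x)$ is symmetric in all $n+1$ arguments. Multiplying the resulting identities around a triangle gives Kolmogorov's cycle condition,

$$
\hat p(b|s,a)\,\hat p(c|s,b)\,\hat p(a|s,c)=\hat p(c|s,a)\,\hat p(b|s,c)\,\hat p(a|s,b),\tag{9}
$$

for a.e. $s\in\mathcal X^{n-1}$ and $a,b,c\in\mathcal X$.

For $w\in\mathcal X^{n+1}$, let $w_{-j}$ denote $w$ with its $j$th entry removed. For a symmetric function $u\ge0$ on $\mathcal X^n$, define

$$
J_j(w)=u(w_{-j})\,\hat p(w_j|w_{-j}),\qquad J=\frac1{n+1}\sum_{j=1}^{n+1}J_j,\qquad Tu(x)=\int J(x,t)\,dt.
$$

The operator $T$ describes the Markov chain that adds a point drawn from $\hat p$ and then deletes one of the $n+1$ points at random. Chains built from incompatible conditional distributions appear in Heckerman et al. (2000). Markov chains on the sample space were used to study admissibility by Hobert and Robert (1999), following Eaton (1992).

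The next lemma is the familiar existence of a subinvariant measure for an irreducible chain. A short proof is given in the Appendix.

LEMMA 4. *There is a symmetric $u$ with $0<u<\infty$ and $Tu\le u$ a.e.*

THEOREM 4. *Let $u$ be as in Lemma* 4, *and put $\tilde p(y|x)=J(x,y)/Tu(x)$. For every law $F$ with a density and with $R(F,\hat p)<\infty$,*

$$
R(F,\hat p)-R(F,\tilde p)\ge E_F\log\frac{(n+1)^{-1}\sum_jJ_j}{\big(\prod_jJ_j\big)^{1/(n+1)}}\ge0.\tag{10}
$$

*If* (9) *fails on a set of positive measure, the improvement is strict at every such $F$ whose density is positive a.e.*

PROOF. We have $u/(n+1)\le Tu\le u$, so $\tilde p$ is a rule after modification on a null set. With $w=(x,y)$,

$$
\log\frac{\tilde p(y|x)}{\hat p(y|x)}=\log\frac{J(w)}{J_{n+1}(w)}+\log\frac{u(x)}{Tu(x)}\ge\log\frac{J(w)}{J_{n+1}(w)}.
$$

Each variable $\log(J/J_j)$ is bounded below by $-\log(n+1)$. By exchangeability, all of them have the same expectation under $F^{n+1}$. Averaging over $j$ gives the first inequality in (10), and the arithmetic–geometric mean inequality gives the second.

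If the middle term of (10) vanishes at a positive density, then the $J_j$ coincide a.e. In that case $u(s,a)\hat p(b|s,a)=u(s,b)\hat p(a|s,b)$ a.e., which implies (9). $\square$

EXAMPLE 6 (*Kernel density estimators*). Let $n\ge2$ and

$$
\hat p(y|x)=\frac1n\sum_{i=1}^nK(y-x_i),
$$

where $K$ is a continuous, positive, even density on $R^d$, with any fixed bandwidth absorbed into $K$. At $s=(0,\dots,0)$ and $a=0$, the two sides of (9) differ by

$$
\frac{n-1}{n^2}\,\{K(b)-K(c)\}\,\{K(0)K(b-c)-K(b)K(c)\}.
$$

The range of $K$ is a nondegenerate interval, whereas $K$ takes only countably many values at points where it is locally constant. We can therefore choose $b$ such that $K(b)\ne K(0)$ and $K$ is not locally constant at $b$. For suitable $c$ close to $b$, both factors in braces are nonzero.

By continuity, (9) fails on an open set. Hence a single estimator $\tilde p$ is at least as good as the kernel estimator for *every* sampling density. It is strictly better for every positive density at which the kernel estimator has finite risk.

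## APPENDIX

We prove Lemmas 1 and 4.

PROOF OF LEMMA 1. The set $\mathcal K$ is convex and bounded. It is norm closed, by Fatou's lemma applied along an a.e. convergent subsequence. A closed bounded convex subset of a Hilbert space is weakly compact.

Put $U=r(Y|X)/\sqrt{p(Y|F)}$. Then

$$
R(F,r^2)=2E_F(U-1-\log U)+2(1-E_FU).
$$

The first term has a nonnegative convex integrand. It is therefore convex in $r$, and norm lower semicontinuous by Fatou's lemma.

For the second term, note that

$$
E_FU=\int p(x|F)\int\sqrt{p(y|F)}\,r(y|x)\,dy\,dx
$$

is linear in $r$. The inner integral lies in $[0,1]$, and it converges in $\rho$-measure whenever $r$ converges in norm. Since $P_F\ll\rho$, bounded convergence shows that $E_FU$ is norm continuous on $\mathcal K$.

Thus the risk is convex and norm lower semicontinuous, and hence weakly lower semicontinuous.

Finally, let $\hat p=r^2/\int r^2\,dy$ where the denominator lies in $(0,1]$, and let $\hat p$ be any fixed density elsewhere. Then $\hat p\ge r^2$ a.e., which proves the last assertion. $\square$

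PROOF OF LEMMA 4. The operator $T$ is linear and monotone, and it preserves integrals and symmetry. Keeping one term of $J$ gives

$$
Tu(x)\ge\frac1{n+1}\int u(t,x_1,\dots,x_{n-1})\,\hat p(x_n|t,x_1,\dots,x_{n-1})\,dt.
$$

Iterating this $n$ times gives

$$
T^nu(x)\ge\int\kappa(x',x)\,u(x')\,dx'\tag{11}
$$

for a kernel $\kappa$ that is positive everywhere.

For $0<s<1$, the function $\sum_{l\ge0}s^lT^l\rho$ is positive and integrable. Divide it by one of its medians under $\rho$, and call the result $u_s$. Then $sTu_s\le u_s$.

Take a sequence $s_l\uparrow1$ and put $u=\liminf_lu_{s_l}$. This function is symmetric, and Fatou's lemma gives $Tu\le u$.

Since $\rho(u_s\ge1)\ge1/2$, (11) gives

$$
u_s(x)\ge s^n\inf_{\rho(E)\ge1/2}\int_E\kappa(x',x)\,dx'.
$$

The infimum is positive because $\kappa>0$, and it does not depend on $s$. Hence $u>0$ a.e.

Since $\rho(u_s\le1)\ge1/2$ for every $s$, we also have $\rho(u\le1)\ge1/2$. If $u$ were infinite on a set of positive measure, then (11) and $T^nu\le u$ would make it infinite a.e. This is impossible, so $u<\infty$ a.e. $\square$
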